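\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\si}{\sigma}
\newcommand{\tsi}{\widetilde\sigma}
\newcommand{\tia}{\widetilde a}
\newcommand{\tib}{\widetilde b}

\title{Metabelian quotients of surface braid groups\\ without presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bellingeri, Godelle and Guaschi that describe An and Ko's group $G_\Sigma$ by means of the lower central series and establish the rigidity of the associated metabelian quotients. The proof uses no presentation of a braid group of a surface of positive genus.
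\end{abstract}

\section{Introduction}

Let $B_n$ be Artin's braid group and $\D_n$ the disc with $n$ punctures. The Burau and Lawrence--Krammer--Bigelow representations of $B_n$ are carried by the homology of Abelian coverings of configuration spaces of $\D_n$. Write $\Gamma_1(G)=G$ and $\Gamma_{i+1}(G)=[G,\Gamma_i(G)]$. The deck group $G_k$ of the covering, and the homomorphism $p_k$ that determines it, come from Abelianising the mixed braid group $B_{k,n}$:
\begin{equation}\label{eq:disc}
\vcenter{\xymatrix@C=14pt{
1\ar[r]&B_k(\D_n)\ar[r]\ar[d]^{p_k}&B_{k,n}\ar[r]\ar[d]^{r_{k,n}}&B_n\ar[r]\ar[d]^{r_n}&1\\
1\ar[r]&G_k\ar[r]&B_{k,n}/\Gamma_2\ar[r]&B_n/\Gamma_2\ar[r]&1.}}
\end{equation}

Now let $\Sigma$ be a compact, connected, oriented surface of genus $g\geq1$ with one boundary component, and let $\Sigma_n$ be $\Sigma$ with $n$ punctures. To extend these representations to $B_n(\Sigma)$, An and Ko~\cite{AK} introduced a surjection $\Phi_\Sigma\colon B_k(\Sigma_n)\to G_\Sigma$ onto a group of Heisenberg type, whose definition is recalled in Section~\ref{sec:G}. Bellingeri, Godelle and Guaschi~\cite{BGG} showed that it arises from the analogue of~\eqref{eq:disc} one step further down the lower central series:
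\begin{equation}\label{eq:surf}
\vcenter{\xymatrix@C=14pt{
1\ar[r]&B_k(\Sigma_n)\ar[r]\ar[d]^{\Phi_k}&B_{k,n}(\Sigma)\ar[r]^{\psi_k}\ar[d]^{\rho_{k,n}}&B_n(\Sigma)\ar[r]\ar[d]^{\rho_n}&1\\
1\ar[r]&G_k(\Sigma)\ar[r]&B_{k,n}(\Sigma)/\Gamma_3\ar[r]^{\overline\psi_k}&B_n(\Sigma)/\Gamma_3\ar[r]&1.}}
\end{equation}
Here $\psi_k$ forgets the first $k$ strings. In each diagram, the lower left group is defined as a kernel, and the left vertical map as a restriction. An embedded disc $\D\subset\Sigma$ gives inclusions $\iota_k$, $\iota_{k,n}$, $\iota_n$ of the upper row of~\eqref{eq:disc} in that of~\eqref{eq:surf}. Our purpose is to reprove the two main theorems of~\cite{BGG}.

\begin{thm}\label{thm:1}
For $k,n\geq3$, there is a canonical isomorphism $\iota\colon G_\Sigma\to G_k(\Sigma)$, and $\iota\circ\Phi_\Sigma=\Phi_k$.
\end{thm}

\begin{thm}\label{thm:2}
Let $k,n\geq3$.
\begin{enumerate}[(i)]
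\item There are injective homomorphisms $\gamma_k$, $\alpha_{k,n}$, $\alpha_n$ that form a morphism from the lower row of~\eqref{eq:disc} to the lower row of~\eqref{eq:surf} and satisfy
\[
\gamma_k\circ p_k=\Phi_k\circ\iota_k,\qquad
\alpha_{k,n}\circ r_{k,n}=\rho_{k,n}\circ\iota_{k,n},\qquad
\alpha_n\circ r_n=\rho_n\circ\iota_n .
\]
\item If a surjection $\Phi_G\colon B_k(\Sigma_n)\to G$, restricted to $B_k(\D_n)$, induces an injection of $G_k$, then $\Phi_G=\theta_G\circ\Phi_k$ for an isomorphism $\theta_G$.
\item If a surjection $\rho_H\colon B_{k,n}(\Sigma)\to H$, restricted to $B_{k,n}$, induces an injection of $B_{k,n}/\Gamma_2$, then $\rho_H=\theta_H\circ\rho_{k,n}$ for an isomorphism $\theta_H$.
\item If a surjection $\rho_K\colon B_n(\Sigma)\to K$, restricted to $B_n$, induces an injection of $B_n/\Gamma_2$, then $\rho_K=\theta_K\circ\rho_n$ for an isomorphism $\theta_K$.
\end{enumerate}
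\end{thm}

The proof in~\cite{BGG} starts from Bellingeri's presentations~\cite{Bel}, computes the action of $B_n(\Sigma)$ on $B_k(\Sigma_n)$ to obtain a presentation of $B_{k,n}(\Sigma)$, and follows each relation into the quotients. The quotient $B_n(\Sigma)/\Gamma_3$ had been studied in a similar way in~\cite{BGeG}, and the maps to the Heisenberg group in~\cite{BPS,Bla} are also defined by checking the relations of a presentation. The closest later work is that of Darn\'e, Palmer and Souli\'e~\cite[Chapter~6]{DPS}, who determine the Lie rings of partitioned surface braid groups with blocks of size at least three.

A complete set of relations is needed in~\cite{BGG} for one reason: to show that the Abelianised braid groups of the disc do not collapse modulo $\Gamma_3$. As far as we know, the existing proofs of this fact all go through a presentation. We obtain it from two observations. First, $B_{k,n}(\Sigma)$ acts on a relative homology group of $\Sigma_n$ by unitriangular matrices with three blocks, and this action records the linking number between the two families of strings. Second, doubling the strings along a vector field turns the exponent sum of a braid into such a linking number. The three rigidity statements then follow from a single argument that requires only generators.

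Several ingredients are borrowed. Disjoint supports and projections onto blocks are used systematically in~\cite{DPS}. Lemma~\ref{lem:loops} is standard, and is close to Goldberg's description of the kernel of $P_m(\Sigma)\to\pi_1(\Sigma)^m$~\cite{Gol}. Lemma~\ref{lem:disc} is known (see~\cite{BGG,DPS}), and the commutator test of Lemma~\ref{lem:test} is that of~\cite{BGG}. All three are proved below. Point-pushing and doubling are classical operations; our contribution is their use in Proposition~\ref{prop:main} and the resulting shorter proof.

Section~\ref{sec:prelim} fixes the notation and the classical facts that we need. Section~\ref{sec:lcs} contains the main argument and proves parts~(i), (iii) and~(iv) of Theorem~\ref{thm:2}. Part~(ii) and Theorem~\ref{thm:1} are deduced in Section~\ref{sec:G}.

\section{Preliminaries on braids and configuration spaces}\label{sec:prelim}

Throughout, $k,n\geq3$ and $N=k+n$. For a surface $M$, let $\FF_m(M)$ be the space of $m$-tuples of distinct interior points. The groups $P_m(M)$, $B_m(M)$ and $B_{k,n}(M)$ are the fundamental groups of $\FF_m(M)$, $\FF_m(M)/S_m$ and $\FF_N(M)/(S_k\times S_n)$. We omit $M$ when it is the disc, and regard braid groups of $\D$ as subgroups of those of $\Sigma$~\cite{PR}. Paths are composed from left to right, and $[u,v]=uvu^{-1}v^{-1}$.

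The base points $x_1,\dots,x_N$ lie from left to right on a horizontal diameter of $\D$. Put $X=\{x_1,\dots,x_k\}$ and $Y=\{x_{k+1},\dots,x_N\}$, so that $\Sigma_n=\Sigma\setminus Y$ and $\D_n=\D\setminus Y$. We use the following classical facts~\cite{Bir,FN}.
\begin{enumerate}[(C1)]
\item The upper rows of~\eqref{eq:disc} and~\eqref{eq:surf} are exact. For $M=\Sigma$ or $\Sigma_n$, so is
\[
1\to\pi_1(M\setminus\{x_1,\dots,x_{m-1}\},x_m)\to P_m(M)\to P_{m-1}(M)\to1 .
\]
\item $B_N$ is generated by the clockwise half twists $s_1,\dots,s_{N-1}$, which satisfy Artin's relations. Its subgroup $P_N$ is generated by the full twists $A_{ij}=A_{ji}=s_{j-1}\cdots s_{i+1}s_i^2s_{i+1}^{-1}\cdots s_{j-1}^{-1}$, where $i<j$.
\item Every element of $B_{k,n}(\Sigma)$ is traced out by an isotopy $(h_t)$ of $\Sigma$ that fixes $\partial\Sigma$, with $h_0=\mathrm{id}$. The isotopy class of $h_1$ relative to $\partial\Sigma\cup X\cup Y$ depends only on the braid.
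\end{enumerate}

Call a braid an \emph{$i$-loop} if it has a representative in which only $x_i$ moves. Such a braid has a class in $H_1(\Sigma)$, and $u\cdot v$ denotes the intersection number of two such classes. By~(C1), the $i$-loops are the pure braids that become trivial when the $i$th string is forgotten. Hence conjugation by a braid that carries $x_i$ to $x_j$ turns $i$-loops into $j$-loops, and it preserves their homology classes.

\begin{lem}\label{lem:loops}
Let $P$ be $P_m(\Sigma)$ or $P_k(\Sigma_n)$.
\begin{enumerate}[(i)]
\item $P$ is generated by its $i$-loops, as $i$ varies.
\item Let $u\in P$ be an $i$-loop and $v\in P$ a $j$-loop, with $i\neq j$. If $f$ is a homomorphism on $P$ such that $f(A_{ij})$ is central in $f(P)$, then $f([u,v])=f(A_{ij})^{u\cdot v}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(i) follows from~(C1) by induction on the number of strings. Indeed, the kernel consists of $m$-loops, and an $i$-loop of $P_{m-1}(M)$ lifts to an $i$-loop once it has been pushed off $x_m$.

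For~(ii), make the two loops transverse. To $(s,t)\in[0,1]^2$, associate the configuration in which $x_i$ is replaced by $u(s)$ and $x_j$ by $v(t)$. This is defined except at the finitely many interior points where $u(s)=v(t)$. The boundary of the square gives $[u,v]$, which is therefore a product of conjugates of the braids given by small anticlockwise circles about these points. Near a positive intersection, we may take $u(s)=(s,0)$ and $v(t)=(0,t)$ in local coordinates. Then $u(s)-v(t)=(s,-t)$, so the two points make one clockwise turn about each other inside a small disc. As the surface is connected and oriented, this braid is conjugate to $A_{ij}$. A negative intersection gives a conjugate of $A_{ij}^{-1}$. Now apply $f$.
\end{proof}

\section{Surface braid groups modulo $\Gamma_3$}\label{sec:lcs}

\subsection{Abelian quotients of braid groups of the disc}

Let $\lambda\colon B_m\to\Z$ be the exponent sum. For $\beta\in B_{k,n}$, let $\lambda_X(\beta)$ and $\lambda_Y(\beta)$ be the signed numbers of crossings among the strings of $X$ and among those of $Y$. Let $\lk(\beta)$ be half the signed number of crossings between a string of $X$ and a string of $Y$. These three functions are homomorphisms.

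\begin{lem}\label{lem:disc}
The group $B_{k,n}$ is generated by $s_k^2$ and the $s_i$ with $i\neq k$. Moreover,
\[
\Gamma_2(B_{k,n})=\Gamma_3(B_{k,n})=\ker(\lambda_X,\lambda_Y,\lk)
\quad\text{and}\quad
\Gamma_2(B_n)=\Gamma_3(B_n)=\ker\lambda .
\]
\end{lem}

\begin{proof}
The $s_i$ with $i\neq k$ generate $B_k\times B_n$, which maps onto $S_k\times S_n$ and contains each $A_{ij}$ whose indices lie in the same block. For $i\leq k<j$, we have $A_{ij}=ws_k^2w^{-1}$ with $w=s_{j-1}\cdots s_{k+1}\,s_i^{-1}\cdots s_{k-1}^{-1}\in B_k\times B_n$. This proves the first claim.

Modulo $\Gamma_3$, conjugate elements differ by a central factor, and so commute. Consecutive generators $s_i,s_{i+1}$ of one block are conjugate, so the braid relation forces them to be equal modulo $\Gamma_3$. Thus $B_{k,n}/\Gamma_3$ is generated by $s_1$, $s_{N-1}$ and $s_k^2$. These elements commute because $k,n\geq3$, and $(\lambda_X,\lambda_Y,\lk)$ sends them to a basis of $\Z^3$. Likewise $B_n/\Gamma_3$ is generated by $s_1$, and $\lambda(s_1)=1$.
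\end{proof}

So $B_{k,n}/\Gamma_2$ is free Abelian on
\[
\si=r_{k,n}(s_2),\qquad \tsi=r_{k,n}(s_{k+1}),\qquad \zeta=r_{k,n}(s_k^2).
\]
Its subgroup $G_k$ is free Abelian on $\si,\zeta$, and $p_k$ is onto since $s_2,s_k^2\in B_k(\D_n)$.

\subsection{Generators and rigidity}

We treat three cases together. In each of them, $B$ is a surface braid group, $B^\circ$ is the corresponding group of the disc, and $p$ maps $B^\circ$ onto a free Abelian group:
\[
\begin{array}{c|cccc}
&B&B^\circ&p&\text{basis of }p(B^\circ)\\ \hline
\text{(a)}&B_{k,n}(\Sigma)&B_{k,n}&r_{k,n}&\si,\tsi,\zeta\\
\text{(b)}&B_k(\Sigma_n)&B_k(\D_n)&p_k&\si,\zeta\\
\text{(c)}&B_k(\Sigma)&B_k&r_k&\si
\end{array}
\]
In case~(c), $Y$ is empty and $N=k$. Let $R$ be the normal closure of $\ker p$ in $B$.

Let $a_1,b_1,\dots,a_g,b_g$ be the $1$-loops in which $x_1$ leaves $\D$ along the diameter to the left, follows one of the standard curves around the handles, and returns. They avoid the segment $\overline{x_2x_N}$. Their classes form a symplectic basis of $H_1(\Sigma)$, labelled so that $a_i\cdot b_i=1$; this gives the signs used in~\cite{AK,BGG}. In case~(a), let $\tia_i,\tib_i$ be the $N$-loops with the same homology classes in which $x_N$ leaves $\D$ to the right. They avoid $\overline{x_1x_{N-1}}$.

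Let $\Hs_a$ be the abstract group with generators $\si,\tsi,\zeta$ and $a_i,b_i,\tia_i,\tib_i$ $(1\leq i\leq g)$, in which any two generators commute, except that
\begin{equation}\label{eq:rel}
[a_i,b_i]=\si^2,\qquad[\tia_i,\tib_i]=\tsi^2,\qquad[a_i,\tib_i]=[\tia_i,b_i]=\zeta .
\end{equation}
Define $\Hs_b$ by omitting the generators with a tilde and the relations that involve them, and $\Hs_c$ by omitting $\zeta$ as well. We write $\Hs$ for the group belonging to the case at hand, and call those of $\si,\tsi,\zeta$ that occur its \emph{central generators}.

\begin{lem}\label{lem:test}
A homomorphism on $\Hs$ that sends the central generators to a basis of a free Abelian subgroup is injective.
\end{lem}

\begin{proof}
Commutators in $\Hs$ are central, and hence bilinear. Write an element of the kernel as $\gamma=z\prod_ia_i^{\mu_i}b_i^{\nu_i}\tia_i^{\,\widetilde\mu_i}\tib_i^{\,\widetilde\nu_i}$, where $z$ is a word in the central generators and absent generators are ignored. The kernel also contains
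\[
[\gamma,b_i]=\si^{2\mu_i}\zeta^{\widetilde\mu_i}\qquad\text{and}\qquad[a_i,\gamma]=\si^{2\nu_i}\zeta^{\widetilde\nu_i}.
\]
By hypothesis all of these exponents vanish. So $\gamma=z$, and the hypothesis gives $z=1$.
\end{proof}

\begin{prop}\label{prop:onto}
The group $B$ is generated by $B^\circ$ and the loops $a_i,b_i$, together with $\tia_i,\tib_i$ in case~(a). There is a surjection $\pi\colon\Hs\to B/R$ that sends $\si,\tsi,\zeta$ to the classes of $s_2,s_{k+1},s_k^2$, and each other generator to the class of the loop with the same name.
\end{prop}

\begin{proof}
Every permutation induced by $B$ is induced by $B^\circ$. By Lemma~\ref{lem:loops}(i), $B$ is thus generated by $B^\circ$ and the $i$-loops. Conjugating by $B^\circ$, we need only the $1$-loops and, in case~(a), the $N$-loops. By van Kampen's theorem, these are products of loops in $\D$ and of the chosen loops and their inverses. This proves the first claim.

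The image of $B^\circ$ in $B/R$ is a quotient of $p(B^\circ)$. It is therefore Abelian, and is generated by those of $s_2,s_{k+1},s_k^2$ that occur. Since $k,n\geq3$, these braids are supported near $\overline{x_2x_N}$, and in case~(a) near $\overline{x_2x_{N-1}}$. So they commute with all of the chosen loops, and the image of $B^\circ$ is central in $B/R$.

It remains to compute $[u,v]$ modulo $R$ for two chosen loops $u,v$. If both are $1$-loops, replace $v$ by the $2$-loop $s_1^{-1}vs_1$, which has the same class in $B/R$. Since $p(A_{12})=\si^2$, Lemma~\ref{lem:loops}(ii) gives $[u,v]=\si^{2u\cdot v}$. If both are $N$-loops, conjugating by $s_{N-1}$ gives $[u,v]=\tsi^{2u\cdot v}$ in the same way. If there is one of each kind, then $[u,v]=\zeta^{u\cdot v}$, since $p(A_{1N})=\zeta$. These are the defining relations of $\Hs$.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $f$ be a homomorphism on $B$ with $B^\circ\cap\ker f=\ker p$. Then $\ker f=R$, and $\pi$ is an isomorphism. In particular, any two surjective homomorphisms with this property differ by an isomorphism of their targets.
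\end{cor}

\begin{proof}
The map $f$ induces a homomorphism $\overline f$ on $B/R$, and $\overline f\circ\pi$ is injective by Lemma~\ref{lem:test}. As $\pi$ is onto, both $\pi$ and $\overline f$ are injective.
\end{proof}

\subsection{Metabelian quotients of surface braid groups}

We now show that the maps in~\eqref{eq:surf} satisfy the hypothesis of Corollary~\ref{cor:rigid}.

\begin{prop}\label{prop:main}\mbox{}
\begin{enumerate}[(i)]
\item $\lk$ vanishes on $B_{k,n}\cap\Gamma_3(B_{k,n}(\Sigma))$.
\item For $m\geq3$, $\lambda$ vanishes on $B_m\cap\Gamma_3(B_m(\Sigma))$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $*\in\partial\Sigma$. By~(C3), $B_{k,n}(\Sigma)$ acts on $H_1(\Sigma_n,X\cup\{*\})$. Let $c$ be the sum of $k$ arcs that join $*$ to the points of $X$ and meet $\D$ in vertical segments of its lower half. The classes whose boundary is a multiple of $\partial c$ form an invariant subgroup $H_1(\Sigma_n)\oplus\Z c$. Let $W$ be the quotient of this subgroup obtained by identifying the $n$ clockwise circles about the punctures to a single class $y$. The action descends to $W$, because it permutes these circles.

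Since $\partial\Sigma\neq\varnothing$, the $n$ circles and the $a_i,b_i$ form a basis of $H_1(\Sigma_n)$. So $W$ is free Abelian on $y,a_1,b_1,\dots,a_g,b_g,c$. Let $W'$ be the image of $H_1(\Sigma_n)$, and consider the invariant filtration
\[
0\subset\Z y\subset W'\subset W .
\]
The action is trivial on $\Z y$. It is trivial on $W'/\Z y=H_1(\Sigma)$ because $h_1$ is isotopic to the identity of $\Sigma$, and on $W/W'$ because $h_1$ fixes $\partial c$. Thus $B_{k,n}(\Sigma)$ acts by block unitriangular matrices with three diagonal blocks. Such matrices form a nilpotent group of class two, so $\Gamma_3(B_{k,n}(\Sigma))$ acts trivially on $W$.

We next apply the generators of Lemma~\ref{lem:disc} to $c$. For $i>k$, the support of $s_i$ misses $c$. For $i<k$, $s_i$ changes $c$ by a cycle lying in a disc without punctures, so it fixes the class of $c$. Finally, $s_k^2$ is a Dehn twist about a curve that encloses $x_k$ and $x_{k+1}$. This curve meets $c$ once and has class $\pm y$, so $s_k^2$ sends $c$ to $c+\varepsilon y$, where $\varepsilon=\pm1$. As $y$ is fixed, every $\beta\in B_{k,n}$ acts by
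\[
c\longmapsto c+\varepsilon\lk(\beta)\,y .
\]
If $\beta\in\Gamma_3(B_{k,n}(\Sigma))$, it follows that $\lk(\beta)=0$.

(ii) Since $\partial\Sigma\neq\varnothing$, there is a nowhere zero vector field on $\Sigma$, which we may take to be constant and horizontal on $\D$. Push each $m$-point configuration $\xi$ along its flow for a small positive time that depends continuously on $\xi$. This gives a configuration $\xi'$ disjoint from $\xi$. The map $\xi\mapsto(\xi,\xi')$ induces a homomorphism
\[
d\colon B_m(\Sigma)\longrightarrow B_{m,m}(\Sigma),
\]
where the base point is moved to its usual position by a path of configurations in $\D$. The braid $d(s_i)$ lies in the disc, and consists of one pair of parallel strings crossing over another. It has four crossings of the same sign, two of which involve both blocks; the crossings due to the change of base point cancel. Hence $d(B_m)\subset B_{m,m}$, and $\lk\circ\,d=\lambda$ on $B_m$. Since $d$ maps $\Gamma_3$ into $\Gamma_3$, the claim follows from~(i) with $k=n=m$.
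\end{proof}

\begin{cor}\label{cor:kernel}
$B_{k,n}\cap\ker\rho_{k,n}=\ker r_{k,n}$ and $B_n\cap\ker\rho_n=\ker r_n$.
\end{cor}

\begin{proof}
The inclusions $\supset$ hold because $\Gamma_2=\Gamma_3$ for the groups of the disc (Lemma~\ref{lem:disc}). Let $\beta\in B_{k,n}\cap\Gamma_3(B_{k,n}(\Sigma))$. Proposition~\ref{prop:main}(i) gives $\lk(\beta)=0$. Forgetting either block and applying Proposition~\ref{prop:main}(ii) gives $\lambda_X(\beta)=\lambda_Y(\beta)=0$. So $\beta\in\ker r_{k,n}$ by Lemma~\ref{lem:disc}. For $B_n$, the inclusion $\subset$ is Proposition~\ref{prop:main}(ii).
\end{proof}

\begin{proof}[Proof of parts (i), (iii) and (iv) of Theorem~\ref{thm:2}]
By Corollary~\ref{cor:kernel}, $\rho_{k,n}\circ\iota_{k,n}$ and $\rho_n\circ\iota_n$ factor through $r_{k,n}$ and $r_n$ by injective homomorphisms $\alpha_{k,n}$ and $\alpha_n$. Forgetting strings commutes with the inclusions, and $r_{k,n}$ is onto, so $\alpha_{k,n}$ and $\alpha_n$ intertwine the surjections in the lower rows of~\eqref{eq:disc} and~\eqref{eq:surf}. Therefore $\alpha_{k,n}$ restricts to an injection $\gamma_k\colon G_k\to G_k(\Sigma)$ of their kernels, and $\gamma_k\circ p_k=\Phi_k\circ\iota_k$ by restriction. This proves~(i).

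In~(iii), $\rho_H$ satisfies the hypothesis of Corollary~\ref{cor:rigid} in case~(a) by assumption, and $\rho_{k,n}$ does so by Corollary~\ref{cor:kernel}. They thus differ by an isomorphism. The same argument in case~(c), with $n$ in place of $k$, proves~(iv).
\end{proof}

\section{The groups $G_k(\Sigma)$ and $G_\Sigma$}\label{sec:G}

\begin{proof}[Proof of Theorem~\ref{thm:2}(ii)]
Since $\psi_k$ is onto, it maps $\Gamma_3(B_{k,n}(\Sigma))$ onto $\Gamma_3(B_n(\Sigma))$. So every element of $\ker\overline\psi_k$ has a representative in $\ker\psi_k$; in other words, $\Phi_k$ is onto. Intersecting the first equality of Corollary~\ref{cor:kernel} with $B_k(\D_n)$ gives $B_k(\D_n)\cap\ker\Phi_k=\ker p_k$. Now apply Corollary~\ref{cor:rigid} in case~(b) to $\Phi_k$ and $\Phi_G$.
\end{proof}

Applied to $\rho_{k,n}$ and $\Phi_k$, Corollary~\ref{cor:rigid} also shows that $\pi$ induces isomorphisms
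\begin{equation}\label{eq:iso}
\Hs_a\cong B_{k,n}(\Sigma)/\Gamma_3\qquad\text{and}\qquad\Hs_b\cong G_k(\Sigma).
\end{equation}
This recovers the presentations of these two groups given in~\cite{BGG}.

We can now recall the definitions of~\cite[Section~3]{AK}, where $\si,\zeta,a_i,b_i$ are called $t,q,m_i,\ell_i$. The group $H_\Sigma$ is $\Hs_a/\langle\tsi\rangle$, and $G_\Sigma$ is its subgroup generated by $\si,\zeta$ and the $a_i,b_i$. The homomorphism $\Phi_\Sigma\colon B_k(\Sigma_n)\to G_\Sigma$ agrees with $p_k$ on $B_k(\D_n)$, and sends the loops $a_i,b_i$ to the generators with the same names. (The route that these loops take inside $\D$ is immaterial. Changing it multiplies their classes in $B/R$ by central elements, which amounts to an automorphism of $\Hs$.) In~\cite{BGG}, $G_\Sigma$ is described instead by the presentation of $\Hs_b$. The following proof covers both descriptions.

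\begin{proof}[Proof of Theorem~\ref{thm:1}]
By~\eqref{eq:iso} and Corollary~\ref{cor:kernel}, the central elements $\si,\tsi,\zeta$ of $\Hs_a$ are a basis of a free Abelian subgroup. So $\si,\zeta$ are a basis of a free Abelian subgroup of $H_\Sigma$. By Lemma~\ref{lem:test}, the natural map $\Hs_b\to H_\Sigma$ is injective, and it identifies $\Hs_b$ with $G_\Sigma$. The second isomorphism of~\eqref{eq:iso} is then an isomorphism $\iota\colon G_\Sigma\to G_k(\Sigma)$ that sends $\si,\zeta,a_i,b_i$ to $\Phi_k(s_2),\Phi_k(s_k^2),\Phi_k(a_i),\Phi_k(b_i)$. Hence $\iota\circ\Phi_\Sigma$ and $\Phi_k$ agree on $B_k(\D_n)$ and on the loops $a_i,b_i$. These generate $B_k(\Sigma_n)$ by Proposition~\ref{prop:onto}, so $\iota\circ\Phi_\Sigma=\Phi_k$.
\end{proof}

\end{document}
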